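# GIRTH TWELVE GRAPHS OF MINIMUM DEGREE THREE HAVE PETERSEN MINORS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We prove that every graph with minimum degree at least three and girth at least twelve has a Petersen minor. We also extend the girth six theorem of Robertson, Seymour and Thomas to a class of graphs of unbounded degree.

## 1. INTRODUCTION

Graphs are finite, and are simple unless we say otherwise. A graph is *subcubic* if its maximum degree is at most three. A vertex is *cubic* if it has degree three, and *big* if it has degree at least four. A graph $G$ *contains* $H$ if some subgraph of $G$ is a subdivision of $H$. When $H$ is the Petersen graph, this is the same as having an $H$ minor. Our starting point is a theorem of Robertson, Seymour and Thomas [7].

**(1.1)** *A cubic graph with no circuit of length at most five contains the Petersen graph.*

They observed that "cubic" cannot be weakened to "minimum degree at least three". Their counterexample has girth six and a single big vertex. This raises the question of finding the least $g_0$ such that minimum degree at least three and girth at least $g_0$ force a Petersen minor. The counterexample shows that $g_0\ge7$. At girth five, Thomas and Thomson [8] proved that one of four minors must occur, the Petersen graph being one of them.

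That $g_0$ exists follows from a theorem of Thomassen [9]. To get a good numerical bound one can use the following consequence of a theorem of Hendrey and Wood [3].

**(1.2)** *Every graph with $n\ge1$ vertices and at least $5n$ edges has a Petersen minor.*

By an argument of Mader [5] (see [1, Lemma 7.2.1]), minimum degree three and girth $8k+3$ force a minor of minimum degree at least $3\cdot2^k$. Hence $g_0\le19$, and this is the best bound we can extract from the literature. The asymptotically stronger theorem of Diestel and Rempel [2] gives $23$. Our main result is as follows.

**(1.3)** *Every graph with minimum degree at least three and girth at least twelve contains the Petersen graph.*

As in [2, 5, 9], we contract small trees to make a dense minor. The new ingredient is that the following density theorem is applied first. It shows that a counterexample to (1.3) must be far from cubic, and so very shallow trees suffice.

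**(1.4)** *Every subcubic graph of girth at least twelve with $n$ vertices and more than $4n/3$ edges contains the Petersen graph.*

When the big vertices are pairwise at distance at least three, large girth is needed only near them. The next result becomes (1.1) when there are no big vertices.

**(1.5)** *Let $G$ have minimum degree at least three, with its big vertices pairwise at distance at least three. Suppose that every circuit of length at most eleven has no big vertex, and has at least six vertices with no big neighbor. Then $G$ contains the Petersen graph.*

We conjecture that $g_0=7$, but we prove only that $7\le g_0\le12$. In (4.1) we note that seven is the exact answer when the big vertices are far apart. We prove (1.4) in Section 2, (1.3) in Section 3, and (1.5) in Section 4.

## 2. SUBCUBIC GRAPHS

For $X\subseteq V(G)$, let $G|X$ be the subgraph induced on $X$, and let $d(X)$ be the number of edges with exactly one end in $X$. A *pentagon* is a circuit with five edges. A cubic graph is *theta-connected* if it has girth at least five and $d(X)\ge6$ whenever $X$ and its complement both have at least seven vertices.

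A graph is *apex* if deleting some vertex makes it planar. It is *doublecross* if it has a drawing in the plane with two crossings, both on the unbounded region. *Starfish* consists of three disjoint pentagons $a_1\cdots a_5$, $b_1\cdots b_5$, $c_1\cdots c_5$ and five more vertices, the $i$th of which is adjacent to $a_i,b_i,c_i$. We need the main theorem of [6].

**(2.1)** *A theta-connected cubic graph that does not contain the Petersen graph is apex, doublecross, or isomorphic to Starfish.*

If $H$ has $k$ components, its *rank* is $r=|E(H)|-|V(H)|+k$. We define
$$\phi(H)=4|V(H)|-3|E(H)|=|E(H)|-4r+4k.$$
Thus a non-null forest has $\phi\ge4$. Kennard, Wiemeler and Wilking [4] proved that in a graph of rank $1,2,\dots,9$, the girth divided by the number of edges is at most $1,\frac23,\frac12,\frac49,\frac38,\frac13,\frac3{10},\frac27,\frac14$, respectively. This gives the following.

**(2.2)** *A graph $H$ of girth at least twelve and rank $r$ satisfies these lower bounds.*

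| $r$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|---|
| number of edges | 12 | 18 | 24 | 27 | 32 | 36 | 40 | 42 | 48 |
| $\phi(H)$ | 12 | 14 | 16 | 15 | 16 | 16 | 16 | 14 | 16 |

We say that $H$ is *critical* if it is subcubic, has girth at least twelve and rank at least three, does not contain the Petersen graph, satisfies $\phi(H)\le14$, and has no proper subgraph with all these properties. Our aim is to show that there is no critical graph. In (2.3)–(2.5), $H$ denotes a critical graph and $r$ its rank.

By (2.2), $r\ge8$. A proper subgraph of $H$ has $\phi\ge12$, $14$ or $15$ if its rank is at least one, two or three, respectively. Since $\phi$ is additive over components, $H$ is connected. Deleting a vertex of degree one lowers $\phi$, so $H$ has no such vertex. Hence $H$ is a subdivision of a connected cubic graph $K$, possibly with loops or parallel edges, on $N=2r-2\ge14$ vertices.

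The *length* of an edge of $K$ is the length of the corresponding path of $H$. Removing the edges and interior of such a path of length $\ell$ changes $\phi$ by $4-\ell$. Consequently every edge of $K$ has length at most three.

For $X\subseteq V(K)$, let $H_X$ be the subgraph of $H$ corresponding to $K|X$, and let $m(X)=|V(H_X)|-|X|$. Write $Y=V(K)-X$, and compute $d$ in $K$. Then
$$\phi(H_X)=m(X)-\tfrac12|X|+\tfrac32d(X),\qquad \phi(H_X)+\phi(H_Y)\le14+3d(X).\tag{1}$$
If $Y\ne\emptyset$, the rank of $H_Y$ is at least $(|Y|-d(X))/2+1$, with equality when $H_Y$ is connected. In particular $\phi(H_Y)\ge14$ if $X\neq\emptyset$ and $|Y|\ge d(X)+2$. Therefore
$$2m(X)\le|X|+3d(X)\quad\text{whenever}\quad|X|+d(X)\le N-2.\tag{2}$$

A *theta* is a set $T\subseteq V(K)$ such that $K|T$ consists of three internally disjoint paths with common ends, having two, three and three edges, and each of total length six. Thus $|T|=7$, $d(T)=5$ and $m(T)=10$, and both edges of the two-edge path have length three. A subset of $V(K)$ is *small* if it is empty, induces a path on at most three vertices, induces a pentagon, or is a theta.

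**(2.3)** *The graph $K$ has girth at least five. If $d(X)\le5$, then $X$ or its complement is small.*

*Proof.* Let $Y=V(K)-X$. If $X$ is the vertex set of a circuit with at most four edges, then $d(X)\le4$, $\phi(H_X)\ge12$, and $H_Y$ has rank at least three. This contradicts (1), and so $K$ has girth at least five.

Now let $d(X)\le5$. If $K|X$ is a forest, then it is null or a path on at most three vertices. If it has a circuit and $|X|\le6$, then it has at most $|X|$ edges, so $|X|\le d(X)$ and it is a pentagon. The same applies to $Y$, and so we may assume that $|X|,|Y|\ge7$.

Then $H_X$ and $H_Y$ have rank at least two. By (1), $d(X)=5$, and we may assume that $\phi(H_X)=14$. Hence $H_X$ has rank two and $|X|=7$. By (2.2), $H_X$ is connected and has $18$ edges. Since its girth is at least twelve, it consists of three internally disjoint paths of length six with common ends. Each corresponds to a path of $K$ with at least two edges, and at most one of these has exactly two edges. Thus $X$ is a theta. ∎

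**(2.4)** *Let $T$ be a theta. Then $N\ge26$, and the following hold, where in each statement the sets and subgraphs mentioned are pairwise disjoint.*

(i) *No edge joins $T$ to another theta.*

(ii) *No pentagon has two edges to $T$.*

(iii) *No path on at most two vertices has two edges to $T$.*

(iv) *No path on three vertices has two edges to $T$ and two edges to another theta.*

*Proof.* Removing from $H$ a path corresponding to an edge of $K|T$ of length three leaves a graph of rank $r-1$ with $\phi\le15$. By (2.2), $r\ne8,10$. Let $Y=V(K)-T$. By (1), $\phi(H_Y)\le15$. Since $H_Y$ has a circuit, it is connected, and so it has rank $r-6$. By (2.2), $r\ne9,11,12,13$. Hence $r\ge14$ and $N\ge26$.

Suppose that one of (i)–(iv) fails, and let $X$ be the union of the vertex sets involved.

- In (i), $|X|=14$, $d(X)\le8$ and $m(X)\ge20$.
- In (ii), $|X|=12$, $d(X)\le6$ and $m(X)\ge17$.
- In (iv), $|X|=17$, $d(X)\le7$ and $m(X)\ge20$.

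Each of these contradicts (2). In (iii), $|X|\in\{8,9\}$ and $d(X)\le5$, contrary to (2.3). ∎

Choose a maximal family $T_1,\dots,T_t$ of pairwise disjoint thetas, where possibly $t=0$. In each $K|T_i$ delete one edge of the two-edge path, and suppress the two resulting vertices of degree two. Let $K'$ be the cubic graph obtained. Each $T_i$ has become a pentagon $C_i$, and the five edges leaving $C_i$ correspond to the five edges leaving $T_i$. By (2.4)(i), no edge joins two of these pentagons. Let $N'=N-2t$. Then $N'\ge14$, because $N\ge7t$, and $N\ge26$ when $t>0$.

The next proof moves a cut off a pentagon, an idea taken from [7, (3.3)].

**(2.5)** *The graph $K'$ is theta-connected.*

*Proof.* Let $Z\subseteq V(K')$ with $d(Z)\le5$ in $K'$. Since $N'\ge14$, it suffices to show that $Z$ or its complement induces a graph with at most five vertices and girth at least five.

Say that $C_i$ is *split* if it meets both $Z$ and its complement. In that case let $M_i$ be the smaller of the two parts of $V(C_i)$. Moving $M_i$ to the other side does not increase the size of the cut. The size is unchanged only if $M_i$ consists of two adjacent vertices whose neighbors outside $C_i$ were both on the same side as $M_i$.

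Make all these moves, and let $Z$ become $Z^*$. The new cut corresponds to a cut of $K$ of the same size. By (2.3) and the maximality of our family, we may assume, after taking complements if necessary, that one of the following holds:

- $Z^*=V(C_j)$ for some $j$; or
- $Z^*$ is disjoint from every $C_j$, and is empty or induces a pentagon or a path on at most three vertices.

If $Z\subseteq Z^*$ we are done, so we assume that some $M_i$ is included in $Z$. If $Z^*$ induces a pentagon, then $d(Z^*)=5$, and so no move decreased the size of the cut. Thus $M_i$ has two edges to $Z^*$, contrary to (2.4)(i) or (ii).

Hence $Z^*$ is empty or induces a path, and $Z$ is the union of $Z^*$ and all the sets $M_i$. If $K'|Z$ is a forest, then $|Z|\le3$, as required. Otherwise some $M_i$ has two edges to $Z^*$. By (2.4)(iii), the path has three vertices and these two edges go to its two ends. In particular $d(Z^*)=5$. A second split pentagon would therefore also have two edges to $Z^*$, contrary to (2.4)(iv). So $Z=Z^*\cup M_i$, and $K'|Z$ is a pentagon. ∎

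**(2.6)** *There is no critical graph.*

*Proof.* Suppose that $H$ is critical, and define $K'$ as above. Let $H'$ be the corresponding subdivision of $K'$ in $H$. Then
$$|E(H')|-2N'=\phi(H')=\phi(H)+t\le14+t.\tag{3}$$
By (2.5) we may apply (2.1) to $K'$.

Suppose that $K'$ is apex or doublecross. Then deleting two suitable edges makes it planar. The corresponding planar subgraph of $H'$ has rank at least $N'/2-1$, and hence at least $N'/2$ regions. Since its girth is at least twelve, it has at least $3N'$ edges. Thus $|E(H')|\ge3N'+2$, and (3) gives $N\le12+3t$. Since $N\ge14$, we have $t>0$. Now $N\ge26$ gives $t\ge5$, while $N\ge7t$ gives $t\le3$, a contradiction.

So $K'$ is Starfish. For each two of its three pentagons there are five circuits with six edges that use one edge of each of the two. Take these fifteen circuits once, and the three pentagons twice. These $21$ circuits cover every edge exactly four times, and hence $|E(H')|\ge21\cdot12/4=63$. By (3), $t\ge9$. This is impossible, because $5t\le N'=20$. ∎

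By (2.2) and (2.6), every subcubic graph of girth at least twelve that does not contain the Petersen graph satisfies $\phi\ge0$. This proves (1.4).

## 3. DENSE MINORS

In this section we prove (1.3). Suppose that it is false, and let $G$ be a counterexample no proper non-null subgraph of which has minimum degree at least three. Let $G$ have $n$ vertices and $e$ edges. We write $N[X]$ for the set of vertices that belong to $X$ or have a neighbor in $X$, and $N[x]$ for $N[\{x\}]$.

No two big vertices are adjacent, since otherwise we could delete the edge between them. No cubic vertex has three big neighbors, since otherwise we could delete it. Likewise, two cubic vertices that each have two big neighbors are not adjacent, since otherwise we could delete both.

Let $S$ be a maximal set of cubic vertices, each with two big neighbors, such that every big vertex has at least three neighbors outside $S$. No two members of $S$ are adjacent, and each $u\in S$ has a unique cubic neighbor, which we denote by $u^*$. Let $A$ be the set of big vertices with at least four neighbors outside $S$. By the maximality of $S$, the sets $N[z]-S$ $(z\in A)$ are pairwise disjoint.

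Let $W=\{u^*:u\in S\}$. Let $W_1$ consist of the members of $W$ with exactly one neighbor in $S$, and let $W_2=W-W_1$. Form $P\subseteq W_1$ by taking three vertices from each component of $G|W_1$, or all its vertices if it has fewer than three. Put $D=W-P$. We give each vertex a *weight*
$$c(v)=\begin{cases}0&\text{if }v\in S,\\2&\text{if }v\in D,\\1&\text{otherwise,}\end{cases}$$
and write $c(X)$ for the total weight of $X$.

**(3.1)** $e-n\ge4|A|+c(V(G)-N[A])$.

*Proof.* At each big vertex keep three edges whose other ends are not in $S$, and delete the rest. The resulting subcubic graph has $3n-e$ edges, and so $\phi=3e-5n$.

Now delete the vertices of $S$, and then those of $W_2$. Each has degree at most one when it is deleted, and so each deletion lowers $\phi$ by at least one. Next delete every component of $G|W_1$ with $j\ge4$ vertices. Such a component is incident with at most $j+1$ remaining edges, so its deletion lowers $\phi$ by at least $j-3$. Applying (1.4) to what is left gives $3e-5n\ge|S|+|D|$. Hence
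$$e-n=(3e-5n)+(4n-2e)\ge|D|+|S|+\sum_{v\in V(G)}(4-\deg v).$$

For $v\notin S$, let $\deg^*v$ be the number of neighbors of $v$ outside $S$ if $v$ is big, and let it be three otherwise. There are $2|S|$ edges between $S$ and the big vertices, so the right side above equals
$$|D|+\sum_{v\notin S}(4-\deg^*v).$$
Every $v\notin S\cup A$ contributes one to this sum. It follows that each set $N[z]-S$ with $z\in A$ contributes four, and the result follows. ∎

For a vertex $z$, let $R(z)$ consist of the vertices at distance at most two from $z$, together with, when $z\in S$, all $u\in S$ such that $u^*$ is adjacent to $z^*$. For $Z\subseteq V(G)$ put
$$U(Z)=V(G)-\bigcup_{z\in Z}R(z).$$
For $X\subseteq V(G)$, let $\lambda(X)$ be the number of edges with at least one end in $X$, minus $|X|$.

**(3.2)** *If $Z\ne\emptyset$, then $e-n<4|Z|+\lambda(U(Z))$.*

*Proof.* Let $G'$ be obtained from $G$ by deleting $U(Z)$. The *depth* of a vertex is its distance from $Z$. We construct a spanning forest of $G'$, rooted at $Z$, by giving every vertex not in $Z$ an adjacent parent of smaller depth.

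Call a vertex of depth one *special* if it is $z^*$ for some $z\in Z\cap S$, and choose such a $z$ as its parent. Give each vertex of depth two a special parent if possible. A vertex $u$ of $G'$ of depth three belongs to $S$, and $u^*$ has depth two and a special neighbor; let $u^*$ be the parent of $u$. Make the remaining choices arbitrarily. Thus every vertex of depth three descends from a special vertex.

We claim that contracting this forest gives a simple graph. No two vertices of $G'$ of depth three are adjacent, so the depths of the ends of any edge of $G'$ sum to at most five. A loop would therefore come from a circuit of length at most six, which is impossible.

Suppose that distinct edges $xy,x'y'$ join the same two trees, where $x,x'$ lie in the tree with root $z$. Together with the trees they form a circuit of length at most twelve, and so equality holds. Hence each of the two edges has one end of depth three and one of depth two, and the paths of the tree from $x$ and $x'$ to $z$ meet only in $z$. From the symmetry between the trees we may assume that $x$ has depth three. Then $z\in S$ and $x$ descends from $z^*$. Thus $x'$ descends from a big neighbor of $z$, which is not special. It follows that $x'$ has depth two, and it is cubic because its parent is big. But then $y'$ has depth three and its cubic neighbor $x'$ is its parent, a contradiction. This proves the claim.

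The contracted graph has $|Z|$ vertices and $e-n-\lambda(U(Z))+|Z|$ edges, and so the result follows from (1.2). ∎

It remains to find a set that violates (3.2). Choose $Z\supseteq A$ maximal such that
$$4|Z-A|+c(N[U(Z)])\le c(V(G)-N[A]).$$
This is possible, because $Z=A$ satisfies the inequality. Write $U=U(Z)$. By (3.1),
$$4|Z|+c(N[U])\le e-n.\tag{4}$$
We say that a vertex $z$ *frees* a vertex $x$ if $\emptyset\ne N[x]\cap U\subseteq R(z)$. The maximality of $Z$ implies that
$$\text{the vertices freed by any one vertex have total weight at most three.}\tag{5}$$

**(3.3)** *Every vertex of $U$ belongs to $P\cup D$, or is a vertex $u\in S$ with $u^*\in P$. No vertex of $D$ has a neighbor in $U$, and the sets $N[U\cap D]$ and $N[U-D]$ are disjoint. Moreover, $Z\ne\emptyset$.*

*Proof.* Every $y\in U$ frees all of $N[y]$, and so $c(N[y])\le3$. If $y\notin S\cup W$, then $N[y]$ has at least four vertices outside $S$. Hence $U\subseteq S\cup W$. Since $S\cup W\ne V(G)$, it follows that $Z\ne\emptyset$.

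If $y\in U\cap(S\cup W_1)$, then $N[y]$ has three vertices outside $S$, and so none of them is in $D$. If $y\in U\cap W_2$, then $y\in D$, and so no neighbor of $y$ is in $D$. This proves the first two assertions. Finally, if $y\in U-D$ is at distance two from $y'\in U\cap D$, then $y$ frees $y'$ as well as $N[y]$, contrary to (5). ∎

Each component of $G|P$ is a path $w_1\cdots w_j$ with $j\le3$. Let $u_i$ be the neighbor of $w_i$ in $S$. We call $Q=\{w_1,\dots,w_j,u_1,\dots,u_j\}$ a *comb*, with *spine vertices* $w_i$ and *teeth* $u_i$. Distinct combs are disjoint and no edge joins them. By (3.3) their union includes $U-D$.

A *border vertex* is a vertex that lies in no comb and has a neighbor in $U-D$. It is not in $S$, and by (3.3) it is not in $D$, so it has weight one. It frees itself, and hence by (5) it frees at most two spine vertices.

For a comb $Q$, let $f(Q)$ be the number of spine vertices of $Q$ in $N[U\cap Q]$, plus half the number of pairs $(x,w)$ such that $x$ is a border vertex that frees the spine vertex $w$ of $Q$. Then
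$$2|U\cap D|+\sum_Qf(Q)\le c(N[U]).\tag{6}$$

**(3.4)** *Let $Q$ be a comb and $X=U\cap Q$. Then either $f(Q)\ge4$, or $G|X$ has maximum degree at most one and $f(Q)\ge\lambda(X)$.*

*Proof.* All vertices of $X$ are cubic, so $\lambda(X)=2|X|-|E(G|X)|$. By (3.3), every spine vertex $w\in N[X]$ satisfies $N[w]\cap U\subseteq X$. We use three observations.

(a) If an end $w$ of the spine is in $X$, then every neighbor of $w$ outside $Q$ is a border vertex that frees $w$.

(b) If $u_i\in X$ and no spine neighbor of $w_i$ is in $X$, then both big neighbors of $u_i$ are border vertices that free $w_i$.

(c) If $u_i\in X$, and $w_k\in N[X]$ is adjacent to $w_i$, then $w_k$ has a spine neighbor in $X$ other than $w_i$.

The first two are immediate. If (c) failed, then since $w_i,w_k,u_k\in R(u_i)$, the vertex $u_i$ would free $w_k$ as well as its own three neighbors, contrary to (5).

If $X$ has no spine vertex, then $f(Q)\ge2|X|$ by (b). So we assume that it has one. If $j=1$, then (a) and (b) give $f(Q)\ge1+|X|=\lambda(X)$. If $j=2$, then $X$ has no tooth by (c), and (a) gives $f(Q)\ge2+|X|/2\ge\lambda(X)$.

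Let $j=3$. If $w_1,w_3\in X$, then $f(Q)\ge4$ by (a). We may therefore assume that $w_1\notin X$, and then $u_2,u_3\notin X$ by (c). There are three cases.

- If $w_2,w_3\in X$, then the neighbor of $w_3$ outside $Q$ frees both $w_2$ and $w_3$, and so $f(Q)\ge4$.
- If $w_2\in X$ and $w_3\notin X$, then $X=\{w_2\}$ by (c), and $f(Q)\ge3>\lambda(X)$.
- If $w_3\in X$ and $w_2\notin X$, then $X$ is $\{w_3\}$ or $\{w_3,u_1\}$. The vertices $w_2,w_3$ contribute two to $f(Q)$. If $u_1\in X$, then by (b) $w_1$ contributes two more. Hence $f(Q)\ge2|X|=\lambda(X)$. ∎

*Proof of (1.3).* Every comb has a vertex at distance at most two from all its members. Let $Z'$ be obtained by adding to $Z$ one such vertex from each comb $Q$ with $f(Q)\ge4$. Let $U'$ be the union of $U\cap D$ and the sets $U\cap Q$ for the other combs. Then $U(Z')\subseteq U'$.

All vertices of $U'$ are cubic, and $G|U'$ has maximum degree at most one by (3.3) and (3.4). Hence $\lambda(U(Z'))\le\lambda(U')$. By (3.4), (6) and (4),
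$$4|Z'|+\lambda(U(Z'))\le4|Z|+2|U\cap D|+\sum_Qf(Q)\le e-n.$$
Since $Z'\ne\emptyset$, this contradicts (3.2). ∎

## 4. SEPARATED BIG VERTICES

Here we use (1.1) directly, in the following form. If every vertex of a non-null graph has degree two or three, and every circuit has at least six vertices of degree three, then the graph contains the Petersen graph. We begin with an easy case of the conjecture that $g_0=7$. The example of [7] shows that the girth bound in it is best possible.

**(4.1)** *Let $G$ have minimum degree at least three and girth at least seven, with its big vertices pairwise at distance at least six. Then $G$ contains the Petersen graph.*

*Proof.* Delete all but three edges at each big vertex. In the resulting graph the vertices of degree two are pairwise at distance at least four. A circuit through $k\ge2$ of them has at least $3k$ other vertices, and a circuit through at most one of them has at least six other vertices. ∎

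To prove (1.5) we must choose the three edges with more care.

*Proof of (1.5).* Suppose that $G$ does not contain the Petersen graph. Note that $G$ has girth at least six. Call a vertex *marked* if it has a big neighbor; this neighbor is unique, and we call it the *color* of the vertex. A vertex that is neither big nor marked is *plain*.

A *link* is either the set of ends of an edge with both ends marked, or the set of marked neighbors of a plain vertex that has at least two of them. Each marked vertex is in at most two links, and the members of a link have distinct colors. For a set $Z$ of big vertices and a link $L$, let $L_Z$ be the set of members of $L$ with color in $Z$. We claim that
$$\sum_L\max(|L_Z|-1,0)\le5|Z|.\tag{7}$$

To see this, contract every edge incident with $Z$. For each plain vertex whose link $L$ has $|L_Z|\ge2$, also contract one edge from that vertex to $L_Z$. Each link with $|L_Z|\ge2$ now supplies $|L_Z|-1$ edges between distinct members of $Z$, and each such edge comes from a path of length at most four. The union of two such paths with the same ends would include either a circuit of length at most eight through a big vertex, or a circuit of length at most four. Neither exists, and so (7) follows from (1.2).

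Consider the network with an arc of capacity $|L|-1$ from the source to each link $L$, an arc of capacity one from $L$ to the color of each of its members, and an arc of capacity five from each color to the sink. A cut with exactly the colors in $Z$ on the source side has capacity at least
$$5|Z|+\sum_L\min(|L|-1,|L|-|L_Z|),$$
and by (7) this is at least $\sum_L(|L|-1)$. By the max-flow min-cut theorem, each link can therefore *charge* all but one of its members, in such a way that the vertices of any one color receive at most five charges in total. Let $q(u)\in\{0,1,2\}$ be the number of charges received by $u$.

A *run* is a component of the subgraph induced on the marked vertices; it is a path or a circuit. List the vertices of each run with $q=1$ in order along the run. Pair the first with the second, the third with the fourth, and so on, leaving at most the last one unpaired. Regard each pair as an edge joining its two colors, allowing loops and parallel edges. Orient these edges so that indegree and outdegree differ by at most one at every color.

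From each pair *select* the member corresponding to the head, and also select every vertex with $q=2$. If a color has $a$ vertices with $q=2$ and $b$ with $q=1$, then $2a+b\le5$, and so at most $a+\lceil b/2\rceil\le3$ of them are selected. Select more vertices until there are exactly three of each color. Let $H$ be obtained from $G$ by deleting the edge from each unselected marked vertex to its color. These vertices have degree two in $H$, and all others have degree three.

Let $C$ be a circuit of $H$. We must show that it has at least six vertices of degree three. This holds by hypothesis if $C$ has length at most eleven. It also holds if $C$ has two big vertices, because their four neighbors on $C$ are distinct and selected. So we assume that $C$ has length at least twelve, has at most one big vertex, and has a marked vertex.

For a subgraph $J$ of $C$, let $\sigma(J)$ be the number of its vertices of degree three in $H$, minus the number of degree two. It suffices to prove that $\sigma(C)\ge-1$. If $C$ is a run, then it receives $|V(C)|$ charges. At least $(|V(C)|-1)/2$ of its vertices are then selected, as required.

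Otherwise $C$ alternates between *pieces*, which are maximal paths of marked vertices, and *gaps*. A gap is either a single big vertex or a path of plain vertices. For a subpath $J$ of a piece, let $\epsilon(J)$ be the number of charges received by its ends from the links of their plain neighbors on $C$. Let $\rho(J)$ be the number of its vertices with $q=1$ that have no partner in $J$. Then $J$ receives at least $|V(J)|-1+\epsilon(J)$ charges, and so
$$\sigma(J)\ge\epsilon(J)-1-\rho(J).\tag{8}$$
We always have $\rho(J)\le3$. Moreover, $\rho(J)\le2$ if the run containing $J$ is a path, and $\rho(J)\le1$ if $J$ is the whole run.

If $C$ consists of one piece and a big vertex, apply (8) to the piece without its two ends, which are selected. This gives $\sigma(C)\ge3-4=-1$.

In every other case we claim that each piece $J$ satisfies $\sigma(J)\ge\epsilon(J)-2$. If $J$ has a plain neighbor on $C$ at both ends, then it is a whole run, and (8) applies. Otherwise one end is a selected neighbor of the big vertex, and the run containing $J$ is a path. Then the claim is trivial if $J$ has one vertex, and follows from (8) applied to the rest of $J$ if it has more.

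A gap with at least two vertices contributes at least two to $\sigma(C)$. A gap consisting of one plain vertex contributes one, and its link charges at least one of its two neighbors on $C$, adding at least one to the sum of the numbers $\epsilon(J)$. At most one gap is a big vertex, and it contributes one. Since there are equally many gaps and pieces, $\sigma(C)\ge-1$.

Thus $H$ contains the Petersen graph by (1.1), a contradiction. ∎
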